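\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ok}{k^\circ}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\tr}{\mathrm t}
\newcommand{\bL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
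\newcommand{\sS}{\mathsf S}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\sX}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1} (#2).}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title[The derived Raynaud theorem in every Tor-amplitude]{Quasi-smooth formal models and the derived Raynaud theorem in every Tor-amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ant\'onio proved that quasi-paracompact quasi-separated derived $k$-analytic spaces form a localization of the $\infty$-category of admissible derived formal schemes. We show that formal models can be chosen without increasing the Tor-amplitude of the cotangent complex. For every $n\ge1$, a space whose cotangent complex has Tor-amplitude at most $n$ has a formal model with the same property, and these spaces form a localization of these models. In particular, every quasi-smooth derived analytic space has a quasi-smooth formal model. The field $k$ is an arbitrary non-archimedean field, and the range $n\ge 1$ is optimal. We also construct such models for morphisms of quasi-compact spaces.
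\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background material}
Let $k$ be a field which is complete for a non-trivial valuation of rank $1$, with valuation ring $\Ok$ and pseudo-uniformizer $t$. Raynaud's theorem describes quasi-paracompact quasi-separated rigid spaces over $k$ as admissible formal schemes up to admissible blow-up \cite[\S8.4]{Bos}. Ant\'onio extended it to the derived analytic spaces of Porta and Yu. He calls a derived formal scheme \emph{admissible} if it is topologically almost of finite presentation and its homotopy sheaves have no $t$-torsion.

\begin{thmintro}[{Ant\'onio, \cite[\S4.4]{Ant}}]\label{I:ant}
The rigidification functor exhibits the $\infty$-category of quasi-paracompact quasi-separated derived $k$-analytic spaces as a localization of the $\infty$-category of admissible derived formal schemes.
\end{thmintro}

Ant\'onio and Porta later showed that flat morphisms have flat formal models \cite{AP}. Neither result bounds the cotangent complex of a model. Call a morphism \emph{$n$-smooth} if its cotangent complex is perfect of Tor-amplitude in $[0,n]$, and agree that every morphism is $\infty$-smooth. Thus $0$-smooth means smooth and $1$-smooth means quasi-smooth. Virtual fundamental classes, for instance, require quasi-smoothness, whereas the models of Theorem~\ref{I:ant} only have an almost perfect cotangent complex, even when the generic fiber is smooth.

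A local bound is known. Gabber and Ramero proved that the cotangent complex of an extension of valuation rings has Tor-amplitude at most $1$ \cite{GR}; for related presentations of valuation rings by complete intersections, see \cite{Pop} and \cite[\S2.11]{Man}. Globally, resolution of singularities and semistable reduction give complete intersection models of smooth spaces where they are available. They do not apply to non-reduced or derived spaces, and we do not use them.

\subsection{Main results}
Let $\mathrm{dAn}^{(n)}_k$ be the $\infty$-category of $n$-smooth quasi-paracompact quasi-separated derived $k$-analytic spaces. Let $\mathrm{dfSch}^{(n)}_{\Ok}$ be that of $n$-smooth quasi-paracompact derived formal schemes, locally topologically almost of finite presentation over $\Ok$.

\begin{thmintro}\label{I:exist}
Let $1\le n\le\infty$. Every $X\in \mathrm{dAn}^{(n)}_k$ has a formal model $\sX\in\mathrm{dfSch}^{(n)}_{\Ok}$. If $n\ge2$, one can moreover take $\tr_{\le0}\sX$ to be flat over $\Ok$.
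\end{thmintro}

\begin{thmintro}\label{I:loc}
Let $1\le n\le\infty$, and let $W$ be the class of morphisms whose rigidification is an equivalence. Rigidification induces an equivalence
\[
\mathrm{dfSch}^{(n)}_{\Ok}[W^{-1}]\simeq \mathrm{dAn}^{(n)}_k .
\]
For $n\ge2$ one may restrict to formal schemes with flat truncation, and for $n=\infty$ to admissible ones.
\end{thmintro}

\begin{thmintro}\label{I:rel}
Let $n\ge1$. Every $n$-smooth morphism of quasi-compact quasi-separated derived $k$-analytic spaces is the rigidification of an $n$-smooth morphism of derived formal schemes.
\end{thmintro}

The case $n=\infty$ of Theorem~\ref{I:loc} is Theorem~\ref{I:ant}. The cases of finite $n$ appear to be new. All three statements fail for $n=0$ (Example~\ref{ex:zero}), and for finite $n$ one cannot in general use admissible models (Example~\ref{ex:adm}). For $n=1$ our models may have components contained in the special fiber, and these need not be proper. We do not know whether they can be avoided. For smooth $X$, avoiding them amounts to finding an ordinary flat local complete intersection model.

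The proof has two parts. In \S3 we obtain a model with perfect cotangent complex. We start from a model $\sX$ as in \cite{Ant}. Using Weil restrictions along divisors in the special fiber, we map $\sX$ to a stack $\cY$ with perfect cotangent complex, in such a way that the fibers of $\bL_{\sX/\cY}$ vanish in a long range of degrees. Square-zero extensions of $\sX$ over $\cY$ then remove everything above this range.

In \S4 we lower the Tor-amplitude by cancelling the top obstruction sheaf, one cyclic quotient at a time. There are two obstructions to doing so. The first dies on a blow-up, by the theorem of Gabber and Ramero. The second dies after attaching cells of smaller Tor-amplitude, by the Hurewicz theorem applied on an affine cone.

Several tools are borrowed. The Postnikov induction in \S3.1 and the localization criterion in \S4.4 are Ant\'onio's. Derived blow-ups are due to Kerz, Strunk and Tamme and to Khan and Rydh \cite{KR}. Kelly, Saito and Tamme \cite{KST} combine them with zero loci of torsion perfect complexes, as we do. Our use of Weil restriction follows the description of the deformation to the normal bundle by Hekking, Khan and Rydh \cite{HKR}. The cancellation of top cells is modelled on Wall's argument for CW-complexes \cite{Wal}.

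\subsection{Notations and conventions}\label{conv}
Rings are simplicial commutative rings, operations are derived, and indexing is homological. Pullbacks of discrete coherent sheaves, when these are treated as sheaves, are underived. A \emph{formal scheme} is a quasi-paracompact derived formal $\Ok$-scheme, locally topologically almost of finite presentation. We regard it as a functor on $\Ok$-algebras in which $t$ is nilpotent, and write $\sZ/t^r$ for its reduction modulo $t^r$. An \emph{analytic space} is an object of $\mathrm{dAn}_k^{(\infty)}$. Morphisms in $W$ are called \emph{rig-equivalences}.

An almost perfect complex $M$ is \emph{torsion} if each homotopy sheaf is locally killed by a power of $t$. We abbreviate Tor-amplitude to \emph{amplitude}. Recall that $M$ is perfect of amplitude $\le e$ near a point $x$ if and only if $\pi_j(M\otimes\kappa(x))=0$ for $j>e$.

The space underlying a formal scheme is locally noetherian. It is a union $U\cup V$, where each of $U$, $V$, $U\cap V$ is the disjoint union of a locally finite family of quasi-compact opens. To see this, group the members of a locally finite affine cover by their distance from a base vertex in each component of the nerve, and separate even from odd distances. In particular, a sheaf with support of dimension $\le d$ has no cohomology in degrees $>d+1$.

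A \emph{locally finite tower} is a well-ordered sequence of operations, each of which changes the object only over a quasi-compact closed subset, these subsets forming a locally finite family. Over a quasi-compact open such a tower has finitely many non-trivial steps. Its limit stages are defined by gluing.

Throughout, $\sS$ is a base which is quasi-compact and framed (Definition~\ref{def:frame}). Only $\sS=\Spf\Ok$ is needed for Theorems~\ref{I:exist} and~\ref{I:loc}.

\section{Review on derived formal and analytic geometry}

\subsection{Rigidification and the cotangent complex}
We use the following properties of rigidification \cite[\S4]{Ant}, \cite[\S\S2--3]{AP}. It extends Raynaud's functor. It commutes with finite limits, truncations, square-zero extensions and cotangent complexes. On almost perfect complexes it is t-exact, and over an affine formal scheme it is given by inverting $t$. By \cite[\S5]{PY}, the Postnikov tower of an analytic space consists of square-zero extensions, and a morphism which is an isomorphism on truncations and has zero cotangent complex is an equivalence.

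\begin{definition}
The \emph{core} of a formal scheme $\sZ$ is the ordinary admissible formal scheme obtained from $\tr_{\le0}\sZ$ by dividing out the $t$-power torsion.
\end{definition}

\begin{remark}\label{rigeq}
By the above, a morphism is a rig-equivalence if its cotangent complex is torsion and it induces an admissible blow-up, or an isomorphism, on cores.
\end{remark}

\begin{proposition}[Hurewicz]\label{hur}
Let $A\to B$ be a map of rings whose fiber $I$ is $c$-connective, with $c\ge1$. Then the natural map $I\to\bL_{B/A}[-1]$ has $(c+1)$-connective fiber.
\end{proposition}

\begin{proof}
This holds for $B\otimes_AI\to\bL_{B/A}[-1]$ by \cite[25.3.6.1]{SAG}. The fiber $I\otimes_AI$ of $I\to B\otimes_AI$ is $2c$-connective.
\end{proof}

\begin{theorem}[Gabber--Ramero]\label{gr}
For a local homomorphism of valuation rings $V\to V'$, the complex $\bL_{V'/V}$ has amplitude $\le1$.
\end{theorem}

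\begin{proof}
For injective maps, \cite[Theorem 6.5.8]{GR} says that $\pi_j\bL_{V'/V}$ vanishes for $j>1$ and is torsion-free for $j=1$. This suffices, as torsion-free $V'$-modules are flat. If the kernel $\mathfrak p$ is non-zero, then $V/\mathfrak p$ is a filtered colimit of rings $V/(f)$ with $f\neq0$. Hence $\bL_{(V/\mathfrak p)/V}$ has amplitude $\le1$, and we conclude by transitivity.
\end{proof}

\subsection{Divisors and zero loci}
Let $K$ be a perfect complex on $\sZ$ and let $\sigma\colon K\to\cO$ be a map. The \emph{zero locus} $Z(\sigma)\to\sZ$ classifies nullhomotopies of $\sigma$. Its relative cotangent complex is the pullback of $K[1]$. If $K$ is $(-1)$-connective, it is affine and of finite presentation over $\sZ$, with algebra $\LSym(\cofib\sigma)\otimes_{\cO[u]}\cO$, where $u\mapsto1$.

A \emph{divisor} is a virtual Cartier divisor $i\colon\Delta\to\sZ$, that is, the zero locus of a map $s\colon\cO(-\Delta)\to\cO$ from a line bundle. The functor $i^*$ has the left adjoint $i_+F=i_*F(\Delta)[-1]$, and the counit fits into a cofiber sequence
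\begin{equation}\label{counit}
i_+i^*M\to M\xrightarrow{s}M(\Delta).
\end{equation}

\begin{remark}\label{stors}
Let $F$ be a vector bundle on $\Delta$, and let $F[j+1]\to i^*M$ be surjective on $\pi_{j+1}$. Then $i_+F[j+1]$ is $j$-connective. By \eqref{counit}, the image of $\pi_j(i_+F[j+1])\to\pi_jM$ is the kernel of $s$.
\end{remark}

\begin{definition}\label{def:frame}
A divisor is \emph{vertical} if it is quasi-compact and $s$ locally divides a power of $t$. It is then a derived scheme, almost of finite presentation over some $\Ok/t^r$.

A \emph{framing} of $\sZ$ is a locally finite family of vertical divisors $(\Delta_\alpha,s_\alpha)$ which cover $\sZ$, such that the line bundles $\cO(\sum n_\alpha\Delta_\alpha)$, $n_\alpha\in\mathbb Z$, form an ample family on each quasi-compact open of $\tr_{\le0}(\sZ/t)$.
\end{definition}

Framings pull back along affine morphisms and open immersions. On a framed formal scheme, every torsion coherent sheaf is killed by a suitable locally finite product $\prod s_\alpha^{N_\alpha}$. The other facts we need about framings are proved in Appendix~\ref{app}.

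\subsection{Weil restrictions}
A \emph{good stack} is a Zariski sheaf $\cY$ over $\sS$ which is nilcomplete, is infinitesimally cohesive, and has a perfect cotangent complex over $\sS$; see \cite[Chapter 17]{SAG} for these notions. We require no algebraicity. If $\sX\to\cY$ is a morphism, a map $\bL_{\sX/\cY}\to M[1]$, with $M$ connective and almost perfect, defines a square-zero extension of $\sX$ by $M$ over $\cY$.

Zero loci in good stacks are good. So is the stack $\cB$ of locally finite families of divisors with a fixed index set, which is an increasing union of open substacks $[\mathbb A^1/\mathbb G_m]^h$. A framing defines a map $\sZ\to\cB$, along which $\bL_\cB$ pulls back to the torsion complex $\bigoplus\cO_{\Delta_\alpha}[-1]$.

\begin{construction}\label{weil}
Let $\Delta_\cY$ be a divisor on a good stack $\cY$, and let $P\to\Delta_\cY$ be a morphism of good stacks. An $A$-point of the \emph{Weil restriction} $\Res(P)$ is an $A$-point of $\cY$ together with a lift to $P$ of $\Delta_A=\Spec A\times_\cY\Delta_\cY\to\Delta_\cY$. The map $\Res(P)\to\cY$ is an equivalence outside $\Delta_\cY$.

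The formation of $\Delta_A$ preserves pushouts along square-zero extensions and the connectivity of ring maps, so $\Res(P)$ is infinitesimally cohesive and nilcomplete. The deformations of a point over $\cY$ with values in a module $M$ form the space $\Map(\bL_{P/\Delta_\cY}|_{\Delta_A},i^*M)$. So $\Res(P)$ is good, with relative cotangent complex $i_+\bL_{P/\Delta_\cY}$.

Suppose given $\sX\to\cY$ and a lift to $P$ of the induced divisor $\Delta\subset\sX$. We obtain $\sX\to\Res(P)$, and
\begin{equation}\label{resL}
\bL_{\sX/\Res(P)}\simeq\cofib\bigl(i_+(\bL_{P/\Delta_\cY}|_\Delta)\to\bL_{\sX/\cY}\bigr),
\end{equation}
where the map is adjoint to $\bL_{P/\Delta_\cY}|_\Delta\to\bL_{\Delta/\Delta_\cY}=i^*\bL_{\sX/\cY}$.
\end{construction}

\section{Formal models with perfect cotangent complex}

The goal of this section is the following statement.

\subsection{A first model}

\begin{theorem}\label{perfect}
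Let $\sZ\to\sS$ be a morphism of formal schemes with perfect cotangent complex. Let $X\to\sZ^\rig$ be an $e$-smooth morphism of analytic spaces, with $e$ finite. Then it has a model $\sX\to\sZ$ such that $\sX$ is framed and $\bL_{\sX/\sS}$ is perfect.
\end{theorem}

We first run Ant\'onio's induction while carrying along a framing and a perfect complex.

\begin{proposition}\label{first}
Let $\sZ$ be any formal scheme, $X\to\sZ^\rig$ a morphism of analytic spaces, and $\cE$ a perfect complex on $X$ of amplitude in $[0,e]$. There are a model $\sX\to\sZ$, with $\sX$ admissible and framed, and a perfect complex $E$ on $\sX$ of amplitude in $[0,e]$ with $E^\rig\simeq\cE$.
\end{proposition}

\begin{proof}
By Raynaud's theorem and Lemma~\ref{A:frame}, $\tr_{\le0}X$ has a framed ordinary admissible model $\sX_0$ over $\sZ$. By Lemma~\ref{A:colim}, $\cE|_{\tr_{\le0}X}$ has a connective almost perfect model $L$.

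On each member of a locally finite affine cover, represent $L$ by a complex $L_\bullet$ of finite free modules. The cokernel $Q$ of $L_{e+1}\to L_e$ is locally free on the generic fiber. After an admissible blow-up, $Q$ modulo torsion is locally free \cite[II, Theorem 4.1]{BL}. By Lemma~\ref{A:frame} we may assume that this holds everywhere and that $\sX_0$ is still framed. Let $T\subset\pi_eL$ be the torsion subsheaf, and put $E_0=\cofib(T[e]\to\tau_{\le e}L)$. Locally $E_0$ is the complex $Q/\mathrm{torsion}\to L_{e-1}\to\dots\to L_0$, so it is perfect of amplitude in $[0,e]$.

Suppose given a framed model $\sX_j\to\sZ$ of $\tr_{\le j}X$ and a perfect model $E_j$ of the restriction of $\cE$. Choose a torsion-free model $M$ of $\pi_{j+1}\cO_X$. The extension $\tr_{\le j+1}X$ is classified over $\sZ^\rig$ by a map $\bL_{\tr_{\le j}X/\sZ^\rig}\to M^\rig[j+2]$. By Lemma~\ref{A:colim}, after replacing $M$ by a twist $M(\Theta)$, this is the rigidification of a map
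\[
\bL_{\sX_j/\sZ\times\cB}\to M[j+2].
\]
The associated square-zero extension $\sX_{j+1}$ is a framed model of $\tr_{\le j+1}X$ over $\sZ$.

The lifts of $E_j$ to $\sX_{j+1}$ are the nullhomotopies of an obstruction in $\Map(E_j,E_j\otimes M[j+3])$, which is natural in $M$. The complex $\cE$ gives a nullhomotopy on the generic fiber. By Lemma~\ref{A:colim} it is defined on $\sX_j$ after a further twist of $M$, and this gives $E_{j+1}$. Passing to the limit over $j$ gives $\sX$ and $E$.
\end{proof}

For the rest of \S3 we are in the situation of Theorem~\ref{perfect}. We apply Proposition~\ref{first} to $\cE=\bL_{X/\sZ^\rig}$ and put $\cY_0=\sZ\times\cB$. For $x\in\sX$ set
\[
b(x)=e+3+\dim_x|\sX| .
\]
This function is locally bounded. We say that an almost perfect complex $M$ \emph{has a gap} if $\pi_j(M\otimes\kappa(x))=0$ whenever $e<j<b(x)$.

\subsection{Creating a gap}
A \emph{cell} is a complex $i_+F$, where $F$ is perfect on one of the divisors $\Delta_\alpha$ of the framing. We first create a gap at the level of modules.

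\begin{lemma}\label{linear}
There is a locally finite tower $\bL_{\sX/\cY_0}=M_0\to M_1\to\cdots$, in which $M_{\nu+1}$ is the cofiber of a map from a cell to $M_\nu$, and whose last term $M_\infty$ has a gap.
\end{lemma}

\begin{proof}
We have $E^\rig\simeq M_0^\rig$. By Lemma~\ref{A:colim}, after twisting $E$ there is a map $E\to M_0$ whose cofiber $C$ is torsion. It is also connective.

For $j=0,1,2,\dots$ we modify $C$ as follows. Choose $\prod s_\alpha^{N_\alpha}$ killing $\pi_j$ of the current complex. By Remark~\ref{stors} and Lemma~\ref{A:ample}, taking the cofiber of a map from a $j$-connective cell on $\Delta_\alpha$ divides $\pi_j$ by the kernel of $s_\alpha$. Do this $N_\alpha$ times for every $\alpha$ with $\max_{\Delta_\alpha}b>j$. Afterwards $\pi_j$ vanishes at each $x$ with $b(x)>j$, and the lower homotopy sheaves are unchanged. Each $\alpha$ is used finitely often in all. We obtain a map $C\to C_\infty$, where $C_\infty$ is $b(x)$-connective at $x$ and the fiber $C'$ has a locally finite filtration by cells. In particular $C'$ is perfect and torsion.

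Let $E'=\fib(M_0\to C_\infty)$, so that there is a cofiber sequence $E\to E'\to C'$. By Lemma~\ref{A:colim}, the composite $C'[-1]\to E\to E(\Theta)$ vanishes for some $\Theta$. Hence $E\to E(\Theta)$ extends to $E'$. The fiber $K$ of this extension lies in a cofiber sequence
\[
(E(\Theta)/E)[-1]\to K\to C'.
\]
By \eqref{counit}, $K$ has a locally finite filtration $(K_\nu)$ by cells. Put $M_\nu=\cofib(K_\nu\to E'\to M_0)$. The cofiber sequence $E(\Theta)\to M_\infty\to C_\infty$ shows that $M_\infty$ has a gap.
\end{proof}

Each step of this tower can be realized by a change of target, up to a twist and a highly connective error.

\begin{proposition}\label{realize}
Let $\sX\to\cY$ be a morphism to a good stack. Let $\Delta_\cY$ be a divisor whose pullback $i\colon\Delta\to\sX$ is vertical. Let $F$ be perfect on $\Delta$, and let $\varphi\colon i_+F\to\bL_{\sX/\cY}$ be a map. For every $c$ there are a factorization $\sX\to\cY''\to\cY$, where $\cY''$ is obtained by two Weil restrictions along $\Delta_\cY$ and its pullback, and a map
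\[
\bL_{\sX/\cY''}\to\cofib(\varphi)(\Delta)
\]
whose fiber is $c$-connective and supported on $\Delta$.
\end{proposition}

\begin{proof}
We are free to increase $c$. All lower bounds on $c$ used below depend only on $\dim\Delta$ and on the ranges of amplitude of $F$ and $\bL_{\Delta_\cY/\sS}|_\Delta$.

\step{1}{The first restriction}
By Lemma~\ref{A:approx}, choose a $c$-connective thickening $\Delta\to P$ with $\bL_{P/\sS}$ perfect. By Lemma~\ref{A:ext}, the map $\Delta\to\Delta_\cY$ extends to $P$, and $F(\Delta)$ extends to a perfect complex $F'$ on $P$. Put $\cY'=\Res(P)$. By \eqref{counit}, \eqref{resL} and the octahedral axiom, there is a cofiber sequence
\begin{equation}\label{err}
i_+\bL_{\Delta/P}\to\bL_{\sX/\cY'}\to\bL_{\sX/\cY}(\Delta).
\end{equation}
Its first term is $c$-connective. For $c$ large, $\varphi(\Delta)$ therefore lifts to $\bL_{\sX/\cY'}$. The lift is adjoint to a map $\psi\colon F'|_\Delta\to\bL_{\Delta/\Delta_{\cY'}}$.

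\step{2}{The divisor $\Delta_{\cY'}$ is a zero locus over $P$}
For an $A$-point of $\Delta_\cY$, the section $s$ is trivialized, so $\Delta_A$ is the split square-zero extension of $\Spec A$ by $A(-\Delta)[1]$. To lift $\Delta_A\to\Delta_\cY$ to $P$ is then to give an $A$-point of $P$ over the given point, together with a nullhomotopy of the pullback of
\[
\bL_{P/\Delta_\cY}[-1]\to\bL_{\Delta_\cY/\cY}|_P=\cO_P(-\Delta)[1].
\]
Thus $\Delta_{\cY'}=Z(\theta)$ for a map $\theta\colon T\to\cO_P$, where $T=\bL_{P/\Delta_\cY}(\Delta)[-2]$. The complex $T$ is perfect, and it is bounded below independently of $c$. The map $\Delta\to\Delta_{\cY'}$ corresponds to a nullhomotopy $h$ of $\theta|_\Delta$.

\step{3}{The second restriction}
Consider the transitivity sequence
\begin{equation}\label{trans}
\bL_{\Delta/P}\to\bL_{\Delta/\Delta_{\cY'}}\xrightarrow{\partial}T[2]|_\Delta .
\end{equation}
By Lemma~\ref{A:ext}, $(\partial\psi)[-2]$ extends to a map $\gamma\colon F'[-2]\to T$ on $P$, and the nullhomotopy $h\gamma$ of $\theta\gamma|_\Delta$ extends to $P$. This defines $\theta'\colon\cofib(\gamma)\to\cO_P$ extending $\theta$, and $h$ extends to a nullhomotopy of $\theta'|_\Delta$. We get a factorization
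\[
\Delta\to Z(\theta')\to Z(\theta)=\Delta_{\cY'} .
\]
The complex $\bL_{Z(\theta')/Z(\theta)}$ is the pullback of $F'$, and its connecting map to $T[2]$ is $\pm\gamma[2]$. So, up to sign, the induced map $F'|_\Delta\to\bL_{\Delta/\Delta_{\cY'}}$ has the same composite with $\partial$ as $\psi$. For $c$ large every map $F'|_\Delta\to\bL_{\Delta/P}$ vanishes, so by \eqref{trans} the induced map is $\pm\psi$.

Put $\cY''=\Res(Z(\theta'))$, formed over $\cY'$. By \eqref{resL}, $\bL_{\sX/\cY''}$ is the cofiber of the lift chosen in Step 1. By \eqref{err} it maps to $\cofib(\varphi)(\Delta)$ with fiber $i_+\bL_{\Delta/P}$.
\end{proof}

\begin{proposition}\label{gap}
There is a factorization $\sX\to\cY\to\cY_0$, with $\cY$ good, such that $\bL_{\sX/\cY}$ has a gap and $\bL_{\sX/\cY}^\rig\simeq\bL_{X/\sZ^\rig}$.
\end{proposition}

\begin{proof}
Let the $\nu$-th cell in Lemma~\ref{linear} be given by $F_\nu$ on $\Delta_\nu$, of amplitude $\le e_\nu$. Choose $c_\mu>\max_{\Delta_\mu}b$ such that also $c_\mu>e_\nu+\dim\Delta_\nu$ for the finitely many $\nu$ with $\Delta_\nu\cap\Delta_\mu\ne\emptyset$.

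We construct $\sX\to\cY_\nu$ and a map from $\bL_{\sX/\cY_\nu}$ to a twist of $M_\nu$ by a line bundle. Its fiber will be filtered by complexes indexed by $\mu<\nu$, the $\mu$-th being $c_\mu$-connective and supported on $\Delta_\mu$. Given this at stage $\nu$, the twisted map from the $\nu$-th cell lifts to $\bL_{\sX/\cY_\nu}$, by the choice of the $c_\mu$. Proposition~\ref{realize}, applied with $c=c_\nu$ to the divisor pulled back from $\cB$, gives $\cY_{\nu+1}$.

Over each open $[\mathbb A^1/\mathbb G_m]^h\subset\cB$ only finitely many steps are non-trivial. So limit stages cause no difficulty, and the last term $\cY$ is good. The complex $\bL_{\sX/\cY}$ has a gap because $M_\infty$ has one. Finally, $\bL_{\cY/\sZ}|_\sX$ is torsion by Construction~\ref{weil}.
\end{proof}

\subsection{Widening the gap}

\begin{proof}[Proof of Theorem~\ref{perfect}]
Take $\sX\to\cY$ as in Proposition~\ref{gap}, and put $M=\bL_{\sX/\cY}$. For an integer $q\ge e+3$ consider the condition
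\[
(*_q)\qquad \pi_j(M\otimes\kappa(x))=0\quad\text{for all $x$ and all $e<j<\max(q,b(x))$}.
\]
It holds for $q=e+3$. Assuming $(*_q)$, we construct a square-zero extension $\sX\to\sX'$ over $\cY$ which satisfies $(*_{q+1})$. Its ideal will be $H[q-1]$ for a torsion coherent sheaf $H$.

Minimal resolutions give, locally, a cofiber sequence $M'\to M\to M''$, with $M'$ perfect of amplitude $\le e$ and $M''$ $q$-connective. Let $\overline M=M\otimes\pi_0\cO_\sX$. It follows that $\tau_{<q}\overline M$ is perfect of amplitude $\le e$, and that $H=\pi_q\overline M$ is locally $\pi_qM''$. The sheaf $H$ is torsion, since $M^\rig$ has amplitude $\le e$. It vanishes at the points with $b(x)>q$, so its support has dimension $\le q-e-3$. Therefore $\Ext^{q+1}(\tau_{<q}\overline M,H)=0$, the Ext group being formed over $\pi_0\cO_\sX$. So $H[q]$ splits off $\tau_{\le q}\overline M$, and we obtain a map
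\[
\eta\colon M\to\overline M\to H[q].
\]
Locally $\eta$ factors through a map $M''\to H[q]$ which is bijective on $\pi_q$. So the fibers of $\fib(\eta)$ at points vanish in the degrees $e<j\le q$.

Let $\sX'$ be the extension defined by $\eta$. Then $\eta$ factors as $M\to\bL_{\sX/\sX'}\to H[q]$. Up to sign, the second map is a retraction of the Hurewicz map. By Proposition~\ref{hur} its fiber $G$ is $(q+2)$-connective. The fiber sequence
\[
\bL_{\sX'/\cY}|_\sX\to\fib(\eta)\to G
\]
proves $(*_{q+1})$ on the support of $H$. Outside this support nothing has changed and $\pi_q(M\otimes\kappa(x))=0$, so $(*_{q+1})$ holds there too. As $H$ is torsion, $\sX\to\sX'$ is a rig-equivalence and $M^\rig$ is unchanged.

Now iterate. The truncation $\tr_{\le0}$ never changes, and each homotopy sheaf of the structure sheaf changes finitely often. The limit of the structure sheaves thus defines a formal model $\sX_\infty$ of $X$. It maps to $\cY$ by nilcompleteness. In particular it maps to $\sZ$, and it is framed through $\cB$. In any bounded range of degrees, the fibers of $\bL_{\sX_\infty/\cY}$ agree with those at a late stage. Hence $\bL_{\sX_\infty/\cY}$ is perfect of amplitude $\le e$. As $\cY$ is good, $\bL_{\sX_\infty/\sS}$ is perfect.
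\end{proof}

\section{Reduction of the Tor-amplitude}

In \S\S4.1--4.3, $\sZ$ is a framed formal scheme over $\sS$ with core $\sV$. Either $\sS=\Spf\Ok$ (the \emph{absolute case}) or $\sZ$ is quasi-compact (the \emph{relative case}). For a vertical divisor $\Delta$ on $\sZ$, its pullback $D$ to $\sV$ is an ordinary Cartier divisor. We put
\[
I_\Delta=\fib(\cO_\Delta\to\cO_D),\qquad \cN_\Delta=\bL_{D/\Delta}[-1]=\fib(\bL_{\sZ/\sS}|_D\to\bL_{\sV/\sS}|_D).
\]
Divisors and line bundles keep their names after pullback.

\subsection{Modifications}

\begin{construction}[Blow-ups]\label{blow}
Let $\Delta$ be a vertical divisor and $J\subset\cO_\sV$ a coherent ideal containing $\cO(-D)$. By Lemma~\ref{A:ample}, choose a vector bundle $F$ on $\Delta$ and a map $F\to\fib(\cO_\Delta\to\cO_\sV/J)$ which is surjective on $\pi_0$. The zero locus of $F\to\cO_\Delta$ is a quasi-smooth closed subscheme of $\sZ$ with truncation $V(J)$. Let $\sZ'\to\sZ$ be its derived blow-up \cite[Theorem 4.1.5]{KR}.

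Locally this is a base change of the blow-up of affine space at the origin. So it is $1$-smooth, it is an equivalence outside $\Delta$, its cotangent complex is torsion, and its core is the ordinary blow-up of $J$. The exceptional divisor is vertical, maps to $\Delta$, and induces the ordinary exceptional divisor on the core. Adding it to the framing gives a framing of $\sZ'$.
\end{construction}

\begin{construction}[Attaching cells]\label{cell}
Let $F$ be a vector bundle on $\Delta$, let $q\ge0$, and let $\sigma\colon F[q]\to I_\Delta$ be a map. By adjunction we get a map $K=i_+F[q]\to\fib(\cO_\sZ\to\cO_\sV)$. Let $\sZ'$ be the zero locus of $K\to\cO_\sZ$.

The morphism $\sZ'\to\sZ$ is affine and $(q+1)$-smooth, and it is an equivalence outside $\Delta$. The closed immersion $\sV\to\sZ$ lifts to $\sZ'$, and $\sigma$ becomes zero in the new $I_\Delta$. Locally, $\sZ'$ is the completion of a finitely presented algebra whose structure map becomes an equivalence on inverting $t$. So its core is again $\sV$. If $q\ge1$, then by naturality the connecting map $K|_\sV\to\bL_{\sZ/\sS}|_\sV$ is adjoint, up to sign, to the image of $\sigma$ under
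\[
I_\Delta\to\cN_\Delta\to\bL_{\sZ/\sS}|_D .
\]
\end{construction}

A \emph{modification along $\Delta$} is a finite composite of these two constructions, performed on vertical divisors lying set-theoretically over $\Delta$. In the relative case we also allow \emph{changes of base}: we apply either construction to $\sS$ and replace $\sZ$ by its base change. The base change is framed once we add the pullback of the exceptional divisor, and its core is the strict transform of $\sV$. All modifications are rig-equivalences, by Remark~\ref{rigeq}.

\subsection{Two vanishing results}

\begin{proposition}\label{sat}
Let $\cM$ be a line bundle on a vertical divisor $\Delta$, and let $c\ge1$. There is a sequence $\sZ\leftarrow\sZ^1\leftarrow\sZ^2\leftarrow\cdots$ of $c$-smooth cell attachments on $\Delta$ with the following properties. Write $I^\infty$ and $\cN^\infty$ for the colimits of the complexes $I_\Delta$ and $\cN_\Delta$ of the $\sZ^\nu$.
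\begin{enumerate}[(i)]
\item $I^\infty$ and $\cN^\infty$ are $c$-connective.
\item The map $\pi_{c+1}\Gamma(\Delta,\cM\otimes I^\infty)\to\pi_{c+1}\Gamma(\Delta,\cM\otimes\cN^\infty)$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{A:ample}, choose sections $f_1,\dots,f_h$ of line bundles $\cL_1,\dots,\cL_h$ on $\Delta$ whose non-vanishing loci are affine and cover $\Delta$. Include $\cM$ in this list, with the zero section. These properties persist on each $\sZ^\nu$.

\step{1}{Killing one class}
Let $F$ be a vector bundle and let $\xi\colon F[j]\to I_\Delta$ be a map with $j<c$. We claim that one $c$-smooth cell attachment kills $\xi$. For $j\ge0$ this is Construction~\ref{cell}. If $j<0$, then $\xi$ vanishes on affine opens, as $I_\Delta$ is connective. So for large $N$ it vanishes after composition with the surjection $(f_l^N)\colon\bigoplus_lF\otimes\cL_l^{-N}\to F$. Hence $\xi$ factors through $F_1[j+1]$, where the vector bundle $F_1$ is the kernel of this surjection. Repeating this reduces us to $j=0$.

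\step{2}{Killing all classes}
Every ideal of $\Ok$ is countably generated, so submodules of countably generated $\Ok$-modules are countably generated. By \v Cech cohomology, at each stage the modules $\pi_j\Gamma(\Delta,\cL_1^{d_1}\otimes\dots\otimes\cL_h^{d_h}\otimes I_\Delta)$, for $d\in\mathbb Z^h$ and $j<c$, are countably generated. A diagonal enumeration gives a sequence of cell attachments in which each of their generators, at each stage, is eventually killed. Let $\widetilde\Delta\to\Delta$ be the $\mathbb G_m^h$-torsor of the $\cL_l$. Sections commute with filtered colimits, so $\Gamma(\widetilde\Delta,I^\infty)$ is $c$-connective.

\step{3}{Passage to the affine cone}
Let $\cA$ be the colimit of the structure sheaves of the divisors $\Delta\times_\sZ\sZ^\nu$, a quasi-coherent algebra on $\Delta$. Consider the rings
\[
A=\tau_{\ge0}\Gamma(\widetilde\Delta,\cA),\qquad B=\tau_{\ge0}\Gamma(\widetilde\Delta,\cO_D).
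\]
As $\Gamma(\widetilde\Delta,I^\infty)$ is connective, it is the fiber of $A\to B$. The $f_l$ are elements of $A$, and the open set $U=\bigcup\Spec A[1/f_l]$ is the relative spectrum of $\cA$ over $\widetilde\Delta$. The complex $\bL_{B/A}[-1]$ restricts on $U$ to the pullback of $\cN^\infty$.

An $A$-module $M$ satisfies $M\simeq\Gamma(U,M)$ if and only if its tensor product with the Koszul algebra $A/\!\!/(f_1,\dots,f_h)$ vanishes. This holds for the fiber of $A\to B$. So $A\to B$ becomes an equivalence after base change to the Koszul algebra, and the condition also holds for $\bL_{B/A}$. Therefore
\[
\bL_{B/A}[-1]\simeq\Gamma(\widetilde\Delta,\cN^\infty).
\]
By Proposition~\ref{hur}, the map $\Gamma(\widetilde\Delta,I^\infty)\to\Gamma(\widetilde\Delta,\cN^\infty)$ has $(c+1)$-connective fiber. Inverting the $f_l$ gives (i). Taking the graded piece corresponding to $\cM$ gives (ii).
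\end{proof}

\begin{proposition}\label{val}
Let $\cM$ be a line bundle on a vertical divisor $\Delta$, and let $m\ge2$. Every class $\xi\in\pi_m\Gamma(D,\cM\otimes\bL_{\sV/\sS})$ is killed by a modification along $\Delta$ consisting of blow-ups and changes of base.
\end{proposition}

\begin{proof}
Let $\sW$ be the core of $\sS$. We first kill the image of $\xi$ in $\pi_m\Gamma(D,\cM\otimes\bL_{\sV/\sW})$.

Consider the pairs $\sV_\lambda\to\sW_\lambda$ obtained by finitely many blow-ups of $\sV$ in coherent ideals containing a power of $\cO(-D)$ and, in the relative case, admissible blow-ups of $\sW$. They form a cofiltered system. By Construction~\ref{blow}, each is the pair of cores of a modification of the required kind. The dimensions of the $D_\lambda$ are bounded by that of the generic fiber of a quasi-compact neighborhood of $D$. Cohomology commutes with cofiltered limits of spectral spaces \cite[Tag 0A37]{Sta}. By the hypercohomology spectral sequence, it therefore suffices to show that the stalks of $\colim\pi_j(\bL_{\sV_\lambda/\sW_\lambda}|_{D_\lambda})$ on $\lim|D_\lambda|$ vanish for $j\ge2$.

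At a point of the limit, let $O\to O'$ be the colimit of the maps of local rings of $\sW_\lambda$ and $\sV_\lambda$. The stalk is $\pi_j(\bL_{O'/O}\otimes O'/s)$. The element $s$ is a non-zero-divisor in the maximal ideal of $O'$. Every finitely generated ideal of $O'$ containing a power of $s$ is principal, because it extends to an allowed center on some $\sV_\lambda$. So the elements outside $\mathfrak p'=\bigcap s^NO'$ are exactly those which divide a power of $s$, and they are totally ordered by divisibility. Thus $V'=O'/\mathfrak p'$ is a valuation ring, and $s$ acts invertibly on $\mathfrak p'$. Likewise $V=O/\bigcap t^NO$ is a valuation ring, and $t$ acts invertibly on the kernel of $O\to V$.

Since $s$ divides a power of $t$, we get a local homomorphism $V\to V'$. The maps $O'\to V'$ and $O\to V$ are equivalences modulo $s$ and modulo $t$, respectively. By transitivity,
\[
\bL_{O'/O}\otimes O'/s\simeq\bL_{V'/V}\otimes V'/s .
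\]
The right side has no homotopy in degrees $\ge2$, by Theorem~\ref{gr}. This finishes the absolute case.

In the relative case, we may now assume that $\xi$ comes from $\pi_m\Gamma(D,\cM\otimes\bL_{\sW/\sS}|_D)$. Choose $r$ with $t^r=0$ on $D$. Apply Proposition~\ref{sat}(i) to the divisor $\sS/t^r$ of $\sS$, with $c>m+\dim D$. The cores do not change, and the colimit of the complexes $\bL_{\sW/\sS^\nu}|_D$ is $c$-connective. So the class dies at a finite stage.
\end{proof}

\subsection{Cancelling the top obstruction sheaf}
Assume now that $\bL_{\sZ/\sS}$ is perfect. For $x\in\sV$, let $a(x)$ be the least integer $a\ge1$ such that $\bL_{\sZ/\sS}$ has amplitude $\le a$ near $x$. A modification is \emph{non-increasing} if the new function $a$ is bounded by the pullback of the old one.

Fix $m\ge2$. On the open set $\{a\le m\}\subset\sV$ define the \emph{obstruction sheaf}
\[
G=\pi_{-m}(\bL_{\sZ/\sS}^\vee|_\sV).
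\]
It is coherent, with support $\{a=m\}$. An $(m-1)$-smooth modification, or a change of base, preserves the inequality $a\le m$ and replaces $G$ by its pullback.

\begin{proposition}\label{cancel}
Let $(\Delta,s)$ be a vertical divisor with $a\le m$ on $D$. There is a non-increasing modification along $\Delta$ whose obstruction sheaf, over the original set $\{a\le m\}$, is a quotient of the pullback of $sG\subset G$.
\end{proposition}

\begin{proof}
We prove a more general statement. Let $G\to Q$ be a coherent quotient, and suppose given a surjection $\bigoplus_{j=1}^\ell\cM_j|_D\to Q$, where the $\cM_j$ are line bundles on $\Delta$. We show that the new obstruction sheaf can be made a quotient of the pullback of $\ker(G\to Q)$. By Lemma~\ref{A:ample} this applies to $Q=G/sG$. We use induction on $\ell$, the case $\ell=0$ being trivial.

\step{1}{A cyclic quotient}
Put $\cM=\cM_\ell$, and let $Q_1$ be the quotient of $Q$ by the images of the other $\cM_j$. Then $Q_1=\cM\otimes\cO_\sV/J$ for a coherent ideal $J\supset\cO(-D)$. Blow up $J$, and let $i\colon\Delta_1\to\sZ$ be the exceptional divisor. Now $Q_1=\cM|_{D_1}$, so $a=m$ on $D_1$. The map $\bL_{\sZ/\sS}^\vee|_\sV\to G[-m]\to Q_1[-m]$ corresponds to a class
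\[
\beta\in\pi_m\Gamma(D_1,\cM\otimes\bL_{\sZ/\sS}).
\]

\step{2}{Lifting the class}
By Proposition~\ref{val}, after a modification along $\Delta_1$ the image of $\beta$ in $\pi_m\Gamma(D_1,\cM\otimes\bL_{\sV/\sS})$ vanishes. So $\beta$ lifts to $\pi_m\Gamma(D_1,\cM\otimes\cN_{\Delta_1})$. Apply Proposition~\ref{sat}(ii) with $c=m-1$. After finitely many $(m-1)$-smooth cell attachments on $\Delta_1$, the class $\beta$ comes from a map
\[
\sigma\colon\cM^{-1}[m]\to I_{\Delta_1}.
\]
The operations so far replace $G\to Q\to Q_1$ by its pullback. They are non-increasing, because blow-ups are $1$-smooth and the cells are attached where $a=m$.

\step{3}{Attaching the top cell}
Let $\sZ'\to\sZ$ be the cell attachment defined by $\sigma$, and put $K=i_+\cM^{-1}[m]$. Then $K^\vee|_\sV=Q_1[-m]$. By Construction~\ref{cell}, the dual of the transitivity sequence is
\[
\bL_{\sZ'/\sS}^\vee|_\sV\to\bL_{\sZ/\sS}^\vee|_\sV\xrightarrow{\pm\beta}Q_1[-m].
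\]
The last map is surjective on $\pi_{-m}$. So we still have $a\le m$ on $D_1$, and the new obstruction sheaf is $G'=\ker(G\to Q_1)$.

The sheaf $G'$ surjects onto $Q'=\ker(Q\to Q_1)$, which is generated by $\cM_1,\dots,\cM_{\ell-1}$. The kernel of $G'\to Q'$ is the current $\ker(G\to Q)$, a quotient of the pullback of the original one. We conclude by induction.
\end{proof}

\begin{proposition}\label{region}
Suppose that $\sZ^\rig\to\sS^\rig$ is $n$-smooth, with $n\ge1$. Let $\Delta$ be a vertical divisor, and let $U$ be an open subset of $\sV$ contained in $|D|$. There is a non-increasing modification along $\Delta$ after which $a\le n$ over $U$.
\end{proposition}

\begin{proof}
We use induction on $m=\max_Da$, and may assume that $m>n$. Then $G$ is torsion, so $t^rG=0$ near $D$ for some $r$. Choose $N$ such that $s^N$ is divisible by $t^{r+1}$ on $U$.

Blow up the ideal $(s^N,t^r)$. On the new core, $ND$ is the sum of the exceptional divisor and an effective Cartier divisor $D'$. Near $D'$ the ideal $(s^N,t^r)$ is generated by $t^r$, so $s^NG=0$ there. Over $U$ the equation $s^N/t^r$ of $D'$ is divisible by $t$, so $|D'|$ contains the preimage of $U$. Next apply Construction~\ref{blow} to the invertible ideal of $D'$. This leaves the core unchanged and produces a vertical divisor $\Delta'$ which induces $D'$.

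Now apply Proposition~\ref{cancel} to $N\Delta$. The new obstruction sheaf vanishes over $D'$, so $a\le m-1$ there. The induction hypothesis applies to $\Delta'$ and the preimage of $U$.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{main}
Let $1\le n<\infty$. Let $\sZ\to\sS$ be $N$-smooth for some finite $N$, and let $X\to\sZ^\rig$ be a morphism of analytic spaces such that $X$ is $n$-smooth over $\sS^\rig$. Assume that $\sS=\Spf\Ok$ or that $X$ is quasi-compact.

Then there are a rig-equivalence $\sS'\to\sS$, equal to the identity if $\sS=\Spf\Ok$, and a model $\sX\to\sZ\times_\sS\sS'$ of $X\to\sZ^\rig$, such that $\sX$ is $n$-smooth over $\sS'$. If $n\ge2$, we may take $\tr_{\le0}\sX$ flat over $\Ok$.
\end{theorem}

\begin{proof}
The morphism $X\to\sZ^\rig$ is $\max(n,N+1)$-smooth. Theorem~\ref{perfect} gives a framed model $\sX\to\sZ$ with $\bL_{\sX/\sS}$ perfect. Its truncation is admissible, so it is quasi-compact if $X$ is.

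Choose a locally finite cover of $\sX$ by quasi-compact opens $U_\mu$, finite if $X$ is quasi-compact. Let $\Delta^\mu$ be the sum of the divisors of the framing which meet $U_\mu$. The family $(\Delta^\mu)$ is locally finite. Apply Proposition~\ref{region} successively to the pullbacks of the pairs $(\Delta^\mu,U_\mu)$. In the absolute case this is a locally finite tower, and in the relative case it is finite. The result is a framed model which is quasi-compact over the original one, hence quasi-paracompact. All the steps are non-increasing, so $a\le n$ on its whole core. The open locus where the model is $n$-smooth contains the core, so it is again a model of $X$. Replace $\sX$ by this locus.

Suppose that $n\ge2$, and let $J\subset\pi_0\cO_\sX$ be the ideal of the core. For a divisor $\Delta_\alpha$ of the framing, choose a vector bundle $F$ and a map $F[1]\to I_{\Delta_\alpha}$ which is surjective on $\pi_1$. The associated cell attachment is $2$-smooth. By Remark~\ref{stors}, it divides $\pi_0\cO_\sX$ by the kernel of $s_\alpha$ on $J$. Some product $\prod s_\alpha^{N_\alpha}$ kills $J$. So a locally finite tower of these attachments makes $\tr_{\le0}\sX$ equal to the core, and it preserves $n$-smoothness.
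\end{proof}

\begin{proof}[Proof of Theorems~\ref{I:exist} and~\ref{I:rel}]
For $n=\infty$ use Proposition~\ref{first} with $\cE=0$. For finite $n$, Theorem~\ref{I:exist} is the case $\sZ=\sS=\Spf\Ok$ of Theorem~\ref{main}. For Theorem~\ref{I:rel}, choose a framed admissible model $\sS$ of the target by Proposition~\ref{first}, and take $\sZ=\sS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{I:loc}]
Let $\mathcal C$ be one of the $\infty$-categories of formal schemes in the statement, and let $\rho\colon\mathcal C\to\mathrm{dAn}^{(n)}_k$ be rigidification. For $X\in\mathrm{dAn}^{(n)}_k$, let $\mathcal C_X$ be the $\infty$-category of pairs $(\sZ,X\to\sZ^\rig)$ with $\sZ\in\mathcal C$. Let $\mathcal C'_X\subset\mathcal C_X$ be the full subcategory of models of $X$.

Every finite diagram in $\mathcal C_X$ has a cone with vertex in $\mathcal C'_X$. Indeed, let $\sZ$ be its limit among all formal schemes. Rigidification preserves finite limits, so the diagram gives a map $X\to\sZ^\rig$. If $n$ is finite, then $\sZ$ is $N$-smooth for some finite $N$, because a fiber product of $N$-smooth formal schemes is $(N+1)$-smooth. Theorem~\ref{main} then provides a model $\sX\to\sZ$ with $\sX\in\mathcal C$, which is the required cone. If $n=\infty$, use Proposition~\ref{first} instead.

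It follows that $\mathcal C'_X$ is cofiltered, and so is $(\mathcal C'_X)_{/z}$ for every $z\in\mathcal C_X$. Hence $\mathcal C'_X$ is weakly contractible, and limits over $\mathcal C_X$ can be computed over $\mathcal C'_X$.

We conclude as in \cite[\S4.4]{Ant}. Let $\Phi$ be a functor on $\mathcal C$ which inverts $W$. It inverts every morphism of $\mathcal C'_X$. So the right Kan extension $\rho_*\Phi$ exists, and $\rho_*\Phi(X)\simeq\Phi(\sX)$ for any model $\sX\in\mathcal C'_X$. Thus the counit $\rho^*\rho_*\Phi\to\Phi$ is an equivalence, and so is the unit $\Psi\to\rho_*\rho^*\Psi$ for every functor $\Psi$ on $\mathrm{dAn}^{(n)}_k$. This is the universal property of the localization.
\end{proof}

\begin{example}\label{ex:zero}
The annulus $|t|\le|z|\le1$ has no $0$-smooth model. Such a model would be an ordinary connected smooth formal scheme, so its special fiber would be integral. The functions $z$ and $t/z$ have supremum norm $1$. They would reduce to non-zero functions with product zero.
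\end{example}

\begin{example}\label{ex:adm}
Let $k=\mathbb Q_p$, and let $X$ be the point with structure ring $\LSym_k(k[3])=k\oplus k[3]$. It is $3$-smooth, but it has no admissible $3$-smooth model. An admissible model is $\Spf A$, where $\pi_0A\cong\pi_3A\cong\mathbb Z_p$ and all other homotopy groups vanish. A generator of $\pi_3A$ gives a map $\LSym(\mathbb Z_p[3])\to A$ with $5$-connective cotangent complex. If $A$ were $3$-smooth, this complex would have amplitude $\le4$. It would then vanish, and the map would be an equivalence. But $\LSym(\mathbb Z_p[3])$ has non-zero $p$-torsion in degree $2p+1$.
\end{example}

\appendix
\section{Lemmas on framed formal schemes}\label{app}

\subsection{Existence of framings and of models for modules}

\begin{lemma}\label{A:frame}
Let $\sV$ be an ordinary admissible formal scheme with a locally finite affine cover $(U_\alpha)$, and suppose given an admissible blow-up of each $U_\alpha$. There is a rig-equivalence $\sV'\to\sV$ which dominates them, with $\sV'$ ordinary, admissible and framed.
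\end{lemma}

\begin{proof}
A coherent ideal on $U_\alpha$ containing $t^r$ extends to a coherent ideal on $\sV$ which contains $t^r$ and equals $(t^r)$ outside the quasi-compact set $\overline{U_\alpha}$. To see this, extend a finitely generated ideal modulo $t^r$ over a quasi-compact neighborhood of $\overline{U_\alpha}$. Blowing up such extensions is a locally finite tower, and it dominates the given blow-ups.

It remains to find a framing. Rename the result $\sV$ and choose a new cover. Extend the unit ideal of $U_\alpha$ as above, with $r=1$. Multiply it, modulo $t$, by a finitely generated ideal defining $\sV\setminus U_\alpha$. This gives $J_\alpha\ni t$ with $V(J_\alpha)=\sV\setminus U_\alpha$ and $J_\alpha=(t)$ outside $\overline{U_\alpha}$. Blow up all the $J_\alpha$, and write $\operatorname{div}(t)=V(J_\alpha)+\Delta_\alpha$. The $\Delta_\alpha$ are vertical and form a locally finite cover. The preimage of $U_\alpha$ is the non-vanishing locus of a section of $\cO(V(J_\alpha))\cong\cO(-\Delta_\alpha)$, and $\cO(\sum_\beta\Delta_\beta)$ is ample on it modulo $t$. So $(\Delta_\alpha)$ is a framing.
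\end{proof}

\begin{lemma}\label{A:colim}
Let $\sZ$ be framed, and let $\Theta$ range over the divisors $\sum n_\alpha\Delta_\alpha$ with arbitrary $n_\alpha\ge0$. Let $P$ and $M$ be almost perfect, with $P$ perfect or $M$ bounded. Then
\[
\colim_\Theta\Map(P,M(\Theta))\simeq\Map(P^\rig,M^\rig).
\]
If $\sZ$ is ordinary and admissible, every coherent sheaf on $\sZ^\rig$ has a torsion-free coherent model, and every bounded connective coherent complex has a bounded connective coherent model.
\end{lemma}

\begin{proof}
We work with mapping spectra. Over an affine open, both sides are $\Map(P,M)[1/t]$. Finite descent gives the formula over quasi-compact opens. For a locally finite disjoint family of quasi-compact opens, each member sees finitely many $n_\alpha$, and each $n_\alpha$ is seen by finitely many members. So the colimit commutes with the product over the family. The decomposition $U\cup V$ of \S\ref{conv} now gives the formula in general.

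A coherent sheaf has torsion-free models $M_U$ on $U$ and $M_V$ on $V$, by the quasi-compact case \cite[I, \S5]{BL}. For some $\Theta$ we have $M_U(-\Theta)\subset M_V\subset M_U(\Theta)$ on $U\cap V$. Extend the coherent subsheaf $M_V/M_U(-\Theta)$ of $M_U(\Theta)/M_U(-\Theta)$ to $U$, and glue its preimage to $M_V$. For complexes, lift the finitely many Postnikov invariants by the first assertion.
\end{proof}

\subsection{Vertical divisors and their thickenings}

\begin{lemma}\label{A:ample}
Let $\Delta$ be a vertical divisor on a framed formal scheme. There are sections $f_1,\dots,f_h$ of line bundles on $\Delta$ whose non-vanishing loci are affine and cover $\Delta$. If $M$ is quasi-coherent on $\Delta$ and $\pi_jM$ is finitely generated, there is a map $F[j]\to M$, surjective on $\pi_j$, with $F$ a finite sum of line bundles.
\end{lemma}

\begin{proof}
The framing gives line bundles on $\Delta$ with such sections over $\tr_{\le0}(\Delta/t)$. We lift powers of these along the $t$-adic filtration of $\tr_{\le0}\Delta$, and then along the Postnikov tower. Only finitely many steps carry an obstruction, as $\dim\Delta$ is finite. At each step the obstruction is a derivation $\delta$ on the graded ring of sections, with values in a sum of higher cohomology groups. If $f$ has affine non-vanishing locus, every element of this sum is killed by a power of $f$. So $\delta(f^N)=Nf^{N-1}\delta(f)=0$ for large $N$.

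For the second assertion, choose generators of $\pi_jM$ on each non-vanishing locus. After multiplication by a power of $f_l$, they extend to elements of $\pi_j\Gamma$ of a twist of $M$; compare \cite[\S2]{KST}.
\end{proof}

A \emph{$c$-connective thickening}, for $c\ge1$, is a closed immersion of derived schemes $\Delta\to P$ over $\sS$ such that $\fib(\cO_P\to\cO_\Delta)$ is $c$-connective.

\begin{lemma}\label{A:approx}
A vertical divisor $\Delta$ on a framed formal scheme over $\sS$ has, for every $c$, a $c$-connective thickening $P$ with $\bL_{P/\sS}$ perfect.
\end{lemma}

\begin{proof}
For some $r$, the sections of Lemma~\ref{A:ample} define an affine morphism
\[
\Delta\to\cG=[(\mathbb A^h\setminus0)/\mathbb G_m^h]\times\sS/t^r ,
\]
which is almost of finite presentation. Apply Lemma~\ref{A:ample} to $\sS/t^r$ as well. We find that $\cG$ is covered by non-vanishing loci of sections of line bundles, each a quotient of an affine scheme by $\mathbb G_m^h$. So the second assertion of that lemma holds on $\cG$, and on stacks affine over $\cG$, with the same proof.

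Choose a vector bundle $F$ on $\cG$ and a map $\cA_0=\LSym(F)\to\cO_\Delta$ which is surjective on $\pi_0$. Suppose that $\cA_j$ is finitely presented and that $\cA_j\to\cO_\Delta$ has $j$-connective fiber $I_j$. Then $\pi_jI_j$ is finitely generated over $\pi_0\cA_j$. Choose a vector bundle $F_j$ over $\cA_j$ and a map $F_j[j]\to I_j$ which is surjective on $\pi_j$. The algebra $\cA_{j+1}$ of the zero locus of $F_j[j]\to\cA_j$ maps to $\cO_\Delta$ with $(j+1)$-connective fiber. Take $P=\Spec_\cG\cA_c$. Its cotangent complex over $\sS$ is perfect, and it is a derived scheme because its truncation is $\tr_{\le0}\Delta$.
\end{proof}

\begin{lemma}\label{A:ext}
Let $\Delta\to P$ be a $c$-connective thickening of a vertical divisor.
\begin{enumerate}[(i)]
\item A given morphism from $\Delta$ to a good stack, or a given perfect complex on $\Delta$, extends to $P$ if $c$ exceeds a bound independent of $P$.
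\item Let $F$ and $T$ be perfect on $P$, with $F$ of amplitude $\le u$ and $T$ $v$-connective. If $c>u-v+\dim\Delta+1$, then maps $F\to T$, and nullhomotopies of such maps, extend from $\Delta$ to $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\tr_{\le c-1}P=\tr_{\le c-1}\Delta$. We extend a morphism to a good stack $\cY$ along the Postnikov tower of $P$, and compare the result with the given morphism along the tower of $\Delta$. The obstructions lie in groups $\Ext^q(\bL_{\cY/\sS}|_{\tr_{\le0}\Delta},H)$ with $H$ discrete and $q\ge c-1$. These vanish once $c-1$ exceeds the sum of $\dim\Delta$ and the amplitude of $\bL_{\cY/\sS}|_\Delta$. The stack of perfect complexes is good, with cotangent complex $F\otimes F^\vee[-1]$ at $F$, so the second case follows from the first.

(ii) The fiber of the restriction map on mapping spectra is $\Gamma(P,F^\vee\otimes T\otimes\fib(\cO_P\to\cO_\Delta))$, which is $(c+v-u-\dim\Delta)$-connective.
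\end{proof}

\end{document}
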